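\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\numberwithin{equation}{section}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\Ss{\mathbb{S}}
\newcommand\XX{\mathbf{X}}
\newcommand\UU{\mathbf{U}}
\newcommand\ttt{\mathbf{t}}

\begin{document}

\title{Anderson-Stark Units as Divided Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11R58, 11M38; Secondary: 11G09}

\begin{abstract}
We give a short proof of the multivariable log-algebraicity theorem for the Carlitz module. Each coefficient of an Anderson-Stark unit is shown to be a divided difference of an integral polynomial of bounded degree, so that Lagrange interpolation yields both its integrality and its eventual vanishing. We then recover the expression of Pellarin's $L$-series as sums of polylogarithms, due to Angl\`es, Pellarin and Tavares Ribeiro, with a correction to the shape of the arguments.
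\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Special $L$-values over $A=\F_q[\theta]$ are often logarithms of integral points. The first example is Carlitz's identity $\sum_{a\in A_+}1/a=\log_C(1)$, where $A_+$ is the set of monic polynomials and $\log_C$ is the logarithm of the Carlitz module $C$ \cite{Car35}. G. Anderson and D. Thakur extended it to the zeta values at all positive integers \cite{AT}, and Anderson's log-algebraicity theorem \cite{And} extends it to twisted harmonic series. We are concerned here with the series
\[L(N,s,z)=\sum_{a\in A_+}\frac{a(t_1)\cdots a(t_s)}{a^N}\,z^{\deg a}\qquad (N\in\Z,\ s\ge1),\]
whose values at $z=1$ go back to F. Pellarin \cite{Pel}.

\medskip

B. Angl\`es, F. Pellarin and F. Tavares Ribeiro study these series in \cite{APT}. Their central result is the multivariable log-algebraicity theorem. In the notation recalled in \S2, its two forms are
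\begin{equation}\label{introX}
\exp_C\Big(\sum_{a\in A_+}\frac{F(C_a(X_1),\dots,C_a(X_s))}{a}\,Z^{q^{\deg a}}\Big)\in A[X_1,\dots,X_s,Z]
\end{equation}
for every $F\in A[X_1,\dots,X_s]$, and
\begin{equation}\label{introt}
\sigma_s:=\exp_z(L(1,s,z))\in A[t_1,\dots,t_s,z]
\end{equation}
(\cite[Theorem 4.6 and Proposition 5.4]{APT}). They name $\sigma_s$ the \emph{Anderson-Stark unit} of level $s$. For $n,r\ge1$ and $q^r\ge N$, they use it to write
\begin{equation}\label{intropoly}
l_{r-1}^{q^r-N}\,b_r(t_1)\cdots b_r(t_n)\,L(N,n,z)=\sum_{j}\theta^j\log_{N,z}(h_j)
\end{equation}
with finitely many explicit $h_j\in A[t_1,\dots,t_n,z]$. We prove these three statements from the definitions (Theorems \ref{logalg}, \ref{units} and \ref{polylog}). The arXiv version of \cite[Theorem 6.2]{APT} also asserts that the $h_j$ can be taken in the image of the $r$th power of the twisted Frobenius. We obtain this when $r=1$ or $N=q^r$, and we show that it is false in general (Remark \ref{correction}).

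\medskip

Three approaches to log-algebraicity precede ours. Anderson's, which is followed in \cite{APT}, has two separate parts. Integrality is proved one prime at a time, from an Euler factor and a Frobenius congruence. The vanishing of almost all coefficients then comes from an estimate at infinity; in \cite{APT} this uses a norm defined on torsion points and a property of cyclotomic function fields. The second approach goes through class formulas \cite{APT16,ANT}. The third, which is the closest to ours, computes with power sums. Thakur \cite[\S8.10]{Tha04} obtained in this way explicit formulas for $F=X^m$ when the base-$q$ digits of $m$ have sum less than $q$. M. Papanikolas \cite{Pap} reached the general case of Anderson's theorem for $C$ by combining identities for hyperderivatives and symmetric polynomials with an interpolation theorem of Pellarin and R. Perkins \cite{PP}; see also \cite[\S6]{GP}. That theorem rests in turn on a vanishing result for twisted sums and on an argument that removes denominators.

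\medskip

Our proof consists of one identity between finite sums. We show that the $k$th coefficient of \eqref{introX} or \eqref{introt} equals
\[\sum_{j=0}^k\frac{H(\theta^{q^j})}{\prod_{0\le i\le k,\ i\ne j}(\theta^{q^j}-\theta^{q^i})}\]
for a polynomial $H$ with integral coefficients, whose degree is bounded independently of $k$. By Lagrange interpolation such a sum is integral, and it is zero once $k>\deg H$. No prime of $A$, absolute value or torsion point is involved, and the same identity computes the coefficients and gives the bound $\deg_z\sigma_s\le\frac{s-1}{q-1}$.

The two lemmas we need are classical. The idea of interpolating power sums by polynomials comes from \cite{AT}, and the reduction of products by means of relation \eqref{rec} below is used in the Universal Relations Lemma of \cite{PP}. There the variable replaces the first term of the difference $\theta^{q^{i+1}}-\theta$. The step that we believe to be new is to let it replace the second term. The resulting relations hold for all the operators $\tau^jC_a$ with $j+\deg a=k$, so that one reduction handles the whole $k$th coefficient. The passage from \eqref{introt} to \eqref{intropoly}, by twisting and specializing, is the method of \cite{APT}.

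\medskip

The identity is established in \S3. We apply it to \eqref{introX} in \S4 and to \eqref{introt} in \S5. Polylogarithms are treated in \S6.

\section{Notation}

Let $K=\F_q(\theta)$, and let $A_{+,d}$ be the set of monic elements of $A$ of degree $d$. We abbreviate $\theta_i=\theta^{q^i}$ and put, for $k\ge0$,
\[b_k(t)=\prod_{i=0}^{k-1}(t-\theta_i),\qquad D_k=\prod_{i=0}^{k-1}(\theta_k-\theta_i),\qquad l_k=\prod_{i=1}^{k}(\theta-\theta_i).\]
In the ring $K[[\tau]]$, where $\tau x=x^q\tau$ for $x\in K$, the Carlitz exponential and logarithm are the mutually inverse series $\exp_C=\sum_{j}D_j^{-1}\tau^j$ and $\log_C=\sum_jl_j^{-1}\tau^j$.

For $a\in A$, write
\[C_a=a(\theta+\tau)=\sum_{i\ge0}\psi_i(a)\tau^i\in A[\tau],\qquad C_a(X)=\sum_{i\ge0}\psi_i(a)X^{q^i},\]
where $a(\theta+\tau)$ is the polynomial $a$ evaluated at $\theta+\tau$. The maps $\psi_i$ are $\F_q$-linear and $\psi_0(a)=a$. If $a\in A_{+,d}$, then $\psi_d(a)=1$ and $\psi_i(a)=0$ for $i>d$. Since $C_a$ commutes with $\theta+\tau$, we have
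\begin{equation}\label{rec}
\psi_i(a)^q=\psi_i(a)+(\theta_{i+1}-\theta)\,\psi_{i+1}(a)\qquad(i\ge0).
\end{equation}

Let $\XX=(X_1,\dots,X_s)$, $\ttt=(t_1,\dots,t_s)$, $Y$, $Z$ and $z$ be indeterminates. On $K[\XX][[Z]]$, the operator $\tau$ acts as the $q$th power. We denote by $\varphi$ the map which raises the coefficients in $K$ of a polynomial or a series to the $q$th power and fixes the indeterminates. On $K[\ttt][[z]]$ we use the twisted Frobenius
\[\tau_s=(t_1-\theta)\cdots(t_s-\theta)\varphi,\qquad\text{so that}\qquad\tau_s^j=b_j(t_1)\cdots b_j(t_s)\varphi^j,\]
and the operators
\[\exp_z=\sum_{j\ge0}\frac{z^j}{D_j}\tau_s^j,\qquad\log_{N,z}=\sum_{j\ge0}\frac{z^j}{l_j^N}\tau_s^j\quad(N\in\Z).\]
As $z\tau_s$ obeys the same commutation rule as $\tau$, the inverse of $\exp_z$ is $\log_{1,z}$.

\section{Some finite sums}

In this section $R$ is a polynomial ring over $A$, and sums are computed in $R\otimes_AK$.

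\subsection{Two classical lemmas}

For $H\in R[Y]$ and $k\ge0$, set
\[\Delta_k(H)=\sum_{j=0}^k\frac{H(\theta_j)}{D_j\,l_{k-j}^{q^j}}.\]

\begin{lem}\label{lagrange}
We have $\Delta_k(H)\in R$, and $\Delta_k(H)=0$ if $k>\deg_YH$.
\end{lem}

\begin{proof}
The $j$th denominator is $\prod_{0\le i\le k,\,i\ne j}(\theta_j-\theta_i)$. By Lagrange's formula, $\Delta_k(H)$ is therefore the coefficient of $Y^k$ in the remainder of $H$ modulo the monic polynomial $(Y-\theta_0)\cdots(Y-\theta_k)\in A[Y]$.
\end{proof}

The second lemma is a case of Carlitz's orthogonality relations \cite{Car40}.

\begin{lem}\label{orth}
Let $d\ge0$ and $0\le e_0,\dots,e_{d-1}\le q-1$. Then
\[\sum_{a\in A_{+,d}}\frac{\psi_0(a)^{e_0}\cdots\psi_{d-1}(a)^{e_{d-1}}}{a}=
\begin{cases}1/l_d&\text{if all the $e_i$ are zero,}\\0&\text{otherwise.}\end{cases}\]
\end{lem}

\begin{proof}
For $x\in K\setminus\F_q$, we have
\[\sum_{c\in\F_q}\frac1{x+c}=\frac1{x-x^q},\qquad\sum_{c\in\F_q}(x+c)^{e-1}=0\quad(1\le e\le q-1).\]
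The first sum is the logarithmic derivative of $x^q-x$, and the second vanishes because $\sum_cc^m=0$ for $0\le m\le q-2$. If $a\in A_{+,d}$, descending induction in \eqref{rec} shows that $\psi_i(a)\notin\F_q$ for $i<d$. For $0\le i\le d$, put
\[T_i=\sum_{a\in A_{+,d},\ \theta^i\mid a}\frac{\psi_i(a)^{e_i}\cdots\psi_{d-1}(a)^{e_{d-1}}}{\psi_i(a)}.\]
Then $T_0$ is the required sum and $T_d=1$. For $i<d$, adding $c\theta^i$ to $a$ adds $c$ to $\psi_i(a)$ and leaves $\psi_{i+1}(a),\dots,\psi_d(a)$ unchanged. Summing over $c$ first and using \eqref{rec}, we find that $T_i=T_{i+1}/(\theta-\theta_{i+1})$ if $e_i=0$, and that $T_i=0$ otherwise.
\end{proof}

\subsection{The interpolation formula}

Fix $k\ge0$. For $0\le j\le k$ and $a\in A_{+,k-j}$, write
\[\tau^jC_a=u_0+u_1\tau+\cdots+u_k\tau^k,\qquad x_a=(\theta_j,u_0,\dots,u_{k-1}).\]
Thus $u_i=0$ for $i<j$, $u_i=\psi_{i-j}(a)^{q^j}$ for $i\ge j$, and $u_k=1$. Let $\UU=(U_0,\dots,U_{k-1})$ be indeterminates and put $U_k=1$. Comparing coefficients in $(\theta_j+\tau)\,\tau^jC_a=\tau^jC_a\,(\theta+\tau)$, we see that all the points $(Y,\UU)=x_a$, whatever the value of $j$, satisfy the same equations:
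\begin{equation}\label{rule}
U_i^q=U_i+(\theta_{i+1}-Y)\,U_{i+1}\qquad(0\le i<k).
\end{equation}

\begin{prop}\label{key}
Let $P\in R[Y,\UU]$ have total degree at most $m$ in $\UU$, where $m\ge1$. There is a polynomial $H\in R[Y]$ of degree at most $\deg_YP+\frac{m-1}{q-1}$ such that
\begin{equation}\label{keyformula}
\sum_{j=0}^k\frac1{D_j}\sum_{a\in A_{+,k-j}}\frac{P(x_a)}{a^{q^j}}=\Delta_k(H).
\end{equation}
In particular this sum lies in $R$, and it is zero if $k>\deg_YP+\frac{m-1}{q-1}$.
\end{prop}

\begin{proof}
As long as a monomial of $P$ contains a factor $U_i^q$, replace this factor by the right-hand side of \eqref{rule}. Such a step applies only to a monomial of degree at least $q$ in $\UU$. It lowers that degree by at least $q-1$, and raises the degree in $Y$ by at most $1$. Each monomial therefore undergoes at most $\frac{m-1}{q-1}$ successive steps. We end with a polynomial $\overline P\in R[Y,\UU]$ of degree less than $q$ in each $U_i$, which agrees with $P$ at every $x_a$, and
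\[H(Y)=\overline P(Y,0,\dots,0)\]
satisfies the degree bound.

Now fix $j$ and a monomial $U_0^{e_0}\cdots U_{k-1}^{e_{k-1}}$ with all $e_i<q$, and consider
\[\sum_{a\in A_{+,k-j}}\frac{u_0^{e_0}\cdots u_{k-1}^{e_{k-1}}}{a^{q^j}}.\]
If $e_i>0$ for some $i<j$, every term is zero. Otherwise this is the $q^j$th power of the sum of Lemma \ref{orth}, with $d=k-j$ and exponents $e_j,\dots,e_{k-1}$. Hence only the monomial $1$ contributes, and
\[\sum_{a\in A_{+,k-j}}\frac{P(x_a)}{a^{q^j}}=\sum_{a\in A_{+,k-j}}\frac{\overline P(x_a)}{a^{q^j}}=\frac{H(\theta_j)}{l_{k-j}^{q^j}}.\]
Dividing by $D_j$ and summing over $j$ gives \eqref{keyformula}. The last assertion is Lemma \ref{lagrange}.
\end{proof}

\section{Multivariable $\log$-algebraicity}

\subsection{The theorem}

For $F\in A[\XX]$ and $a\in A$, write $a*F=F(C_a(X_1),\dots,C_a(X_s))$. The series in \eqref{introX} is
\[\mathfrak L(F,Z)=\sum_{k\ge0}Z_k(F)Z^{q^k},\qquad Z_k(F)=\sum_{j=0}^k\frac1{D_j}\sum_{a\in A_{+,k-j}}\frac{(a*F)^{q^j}}{a^{q^j}}.\]

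\begin{thm}\label{logalg}
For every $F\in A[\XX]$, we have $\mathfrak L(F,Z)\in A[\XX,Z]$. More precisely, if $m\ge1$ bounds the total degree of $F$ in $\XX$, then $Z_k(F)=0$ for $k>\deg_\theta F+\frac{m-1}{q-1}$.
\end{thm}

\begin{proof}
Write $F=f(\theta,X_1,\dots,X_s)$, where $f$ has coefficients in $\F_q$. Apply Proposition \ref{key} with $R=A[\XX]$ and
\[P=f\Big(Y,\ \sum_{i=0}^kU_iX_1^{q^i},\ \dots,\ \sum_{i=0}^kU_iX_s^{q^i}\Big).\]
For $a\in A_{+,k-j}$ we have $\sum_iu_iX^{q^i}=C_a(X)^{q^j}$, whence $P(x_a)=(a*F)^{q^j}$. The sum \eqref{keyformula} is thus $Z_k(F)$.
\end{proof}

\subsection{The special polynomials}

The proof also computes the polynomials $\Ss_s=\mathfrak L(X_1\cdots X_s,Z)$. For $s<q$, the degree bound already gives $\Ss_s=X_1\cdots X_sZ$.

\begin{exe}
Let $q\le s\le2q-2$, so that only $k=0$ and $k=1$ contribute. Denote by $E_i$ the $i$th elementary symmetric polynomial in $X_1^{q-1},\dots,X_s^{q-1}$. For $k=1$ we have $P=X_1\cdots X_s\sum_iE_{s-i}U_0^i$, and \eqref{rule} reads $U_0^q=U_0+\theta_1-Y$. Hence $H=X_1\cdots X_s\,(E_s+(\theta_1-Y)E_{s-q})$, and
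\[\Ss_s=X_1\cdots X_s\,(Z-E_{s-q}Z^q).\]
The cases $s=q$ and $s=q+1$ are \cite[Example 4.11]{APT}.
\end{exe}

\section{Multivariable $L$-functions}

\subsection{Anderson-Stark units}

Let $A[\tau]$ act on $A[t]$, with $\tau$ acting as $(t-\theta)\varphi$. This action is $\F_q[t]$-linear, and it satisfies $\tau^i\cdot1=b_i(t)$ and $(\theta+\tau)\cdot1=t$. It follows that $C_a\cdot1=a(t)$, a formula of Thakur \cite{Tha93}. Applying $\tau^jC_a=\sum_iu_i\tau^i$ to $1$, we get
\begin{equation}\label{newton}
\sum_{i=0}^ku_ib_i(t)=b_j(t)\,a(t)\qquad(a\in A_{+,k-j}).
\end{equation}

\begin{thm}\label{units}
For every $s\ge1$, the series $\sigma_s=\exp_z(L(1,s,z))$ belongs to $A[\ttt,z]$, and $\deg_z\sigma_s\le\frac{s-1}{q-1}$.
\end{thm}

\begin{proof}
The coefficient of $z^k$ in $\sigma_s$ is
\begin{equation}\label{coeff}
\sum_{j=0}^k\ \sum_{a\in A_{+,k-j}}\frac{b_j(t_1)a(t_1)\cdots b_j(t_s)a(t_s)}{D_j\,a^{q^j}}.
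\end{equation}
By \eqref{newton}, this is the sum of Proposition \ref{key} for $R=A[\ttt]$, $m=s$ and
\[P=\Big(\sum_{i=0}^kU_ib_i(t_1)\Big)\cdots\Big(\sum_{i=0}^kU_ib_i(t_s)\Big).\qedhere\]
\end{proof}

\subsection{The value at $z=1$}

Let $\TT_s$ be the Tate algebra in $\ttt$ over $\F_q((1/\theta))$, that is, the completion of $K[\ttt]$ for the valuation $-\deg_\theta$. It contains $L(1,s)=L(1,s,z)|_{z=1}$, and $\tau_s$ extends to it by continuity.

\begin{cor}
In $\TT_s$ we have $\sum_{j\ge0}D_j^{-1}\tau_s^j(L(1,s))=\sigma_s(\ttt,1)\in A[\ttt]$.
\end{cor}

\begin{proof}
The term of index $(j,a)$ in \eqref{coeff} has degree $s\frac{q^j-1}{q-1}-kq^j\le(s-k)q^j$ in $\theta$. This tends to $-\infty$ as $k=j+\deg a$ grows, so these terms form a summable family. Grouping them according to $j$ gives the left-hand side, and grouping them according to $k$ gives $\sigma_s(\ttt,1)$.
\end{proof}

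\section{Special $L$-values}

Let $N\in\Z$ and $n,r\ge1$ be such that $\nu=q^r-N\ge0$, and put $s=n+\nu$. As in \cite[\S6]{APT}, we pass from $L(1,s,z)$ to $L(N,n,z)$ by applying $\varphi^r$ and sending the last $\nu$ variables to $\theta$. Set
\[B_k=b_k(t_1)\cdots b_k(t_n),\qquad c_k=(Y-\theta_1)\cdots(Y-\theta_k).\]
Then $c_k|_{Y=\theta}=l_k$. Splitting the products $B_{k+r}$ and $c_{k+r-1}$ in two ways gives
\begin{equation}\label{split}
B_r\,\varphi^r(B_k)=B_k\,\varphi^k(B_r),\qquad c_{r-1}\,\varphi^r(b_k(Y))=c_k\,\varphi^k(c_{r-1}).
\end{equation}
Let $\widetilde\sigma$ be obtained from $\sigma_s$ by setting $t_{n+1}=\dots=t_s=Y$. By Theorem \ref{units}, the formula
\begin{equation}\label{defh}
\sum_{j\ge0}h_jY^j=B_r\,c_{r-1}^{\,\nu}\,\varphi^r(\widetilde\sigma)
\end{equation}
defines polynomials $h_j\in A[t_1,\dots,t_n,z]$, almost all zero.

\begin{thm}\label{polylog}
Let $N\in\Z$ and $n,r\ge1$ satisfy $q^r\ge N$. With the $h_j$ of \eqref{defh}, and with $\log_{N,z}$ taken in the variables $t_1,\dots,t_n$, we have
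\[L(N,n,z)=\frac1{l_{r-1}^{q^r-N}\,b_r(t_1)\cdots b_r(t_n)}\sum_{j\ge0}\theta^j\log_{N,z}(h_j).\]
\end{thm}

\begin{proof}
Start from the $s$-variable identity $L(1,s,z)=\log_{1,z}(\sigma_s)$. Setting $t_{n+1}=\dots=t_s=Y$ and applying $\varphi^r$, we get
\[\sum_{a\in A_+}\frac{a(t_1)\cdots a(t_n)\,a(Y)^\nu}{a^{q^r}}z^{\deg a}=\sum_{k\ge0}\frac{z^k}{l_k^{q^r}}\,\varphi^r\big(B_k\,b_k(Y)^\nu\big)\,\varphi^{k+r}(\widetilde\sigma).\]
Multiply both sides by $B_rc_{r-1}^{\,\nu}$. By \eqref{split} and \eqref{defh}, the right-hand side becomes
\[\sum_{k\ge0}z^k\,\frac{c_k^{\,\nu}}{l_k^{q^r}}\,B_k\,\varphi^k\big(B_r\,c_{r-1}^{\,\nu}\,\varphi^r(\widetilde\sigma)\big)=\sum_{j\ge0}Y^j\sum_{k\ge0}z^k\,\frac{c_k^{\,\nu}}{l_k^{q^r}}\,\tau_n^k(h_j).\]
At $Y=\theta$ this is $\sum_j\theta^j\log_{N,z}(h_j)$, while the left-hand side is $B_r\,l_{r-1}^{\,\nu}\,L(N,n,z)$.
\end{proof}

\begin{rmq}\label{correction}
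If $r=1$ or $N=q^r$, then $c_{r-1}^{\,\nu}=1$, and \eqref{defh} shows that $h_j=\tau_n^r(g_j)$ with $g_j\in A[t_1,\dots,t_n,z]$. In general the same holds with $A$ replaced by $\F_q[\theta^{1/q^{r-1}}]$. Theorem 6.2 of the arXiv version of \cite{APT} states it over $A$ in all cases (we have not compared the journal version). The computation there uses $l_k$ in place of $l_{k+r-1}$ when specializing at $\theta$, which drops the factor $c_{r-1}^{\,\nu}$ from \eqref{defh}. No other choice of the $g_j$ repairs this, as the case $N=n=1$, $r=2$ shows.

Indeed, write $t=t_1$. Since $\sigma_1=1$, we have $L(1,1,z)=\sum_dz^db_d(t)/l_d$. Suppose that \eqref{intropoly} holds with $h_j=\sum_iz^i\tau_1^2(g_{i,j})$ and $g_{i,j}\in A[t]$. Define $G_i\in\F_q[t][x,y]$ by $G_i(x,\theta)=\sum_jx^jg_{i,j}$, and let $m$ be the largest index such that $G_m\ne0$. For $d\ge m$, the coefficients of $z^d$ give
\begin{equation}\label{impossible}
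l_1^{q^2-1}b_2(t)=\sum_{i=0}^m\frac{b_{d-i+2}(t)}{b_d(t)}\,\frac{l_d}{l_{d-i}}\,G_i(\theta,\theta_{d-i+2}).
\end{equation}
If $m\le1$ and $d\ge2$, the right-hand side vanishes at $t=\theta_d$ and the left-hand side does not. If $m\ge2$, each term of \eqref{impossible} is the value at $y=\theta_{d-m+1}$ of an element of $K(t)(y)$ which does not depend on $d$. As $d$ takes infinitely many values, \eqref{impossible} becomes an identity in $K(t)(y)$. Its left-hand side and its terms with $i<m$ lie in $K(t)(y^q)$, whereas the term with $i=m$ is $\theta-y$ times a nonzero element of $K(t)(y^q)$. This forces $y\in K(t)(y^q)$, a contradiction.
\end{rmq}

\end{document}
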